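\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\x}{\bm{x}}
\newcommand{\f}{\bm{f}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}

\newcounter{intro}
\newtheorem{introthm}[intro]{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[subsection]{}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
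\newtheorem{notation}[subsection]{Notation}
\numberwithin{equation}{subsection}

\title[Socles and Koszul homology]{Socles and Koszul homology of parameters\\ in almost complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{almost complete intersection, Koszul homology, annihilator, system of parameters, socle, monomial conjecture}
\subjclass[2020]{Primary: 13D02. Secondary: 13C40, 13D22, 13H15.}

\begin{document}

\begin{abstract}
Let $\x$ be a system of parameters of an almost complete intersection $(R,\m)$. The monomial conjecture, proved by Andr\'e, is equivalent to the assertion that $(\x):\m$ always annihilates the Koszul homology module $\h_1(\x;R)$. Tavanfar asked whether this ideal annihilates $\h_i(\x;R)$ for all $i\ges 1$. We give a negative answer: in every characteristic and every dimension $d\ges 2$, we construct a ring with four defining equations for which it annihilates none of $\h_2(\x;R),\dots,\h_d(\x;R)$. The answer remains negative for rings of multiplicity two, and it is positive when $R/(\x)$ is Gorenstein.
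\end{abstract}

\maketitle

\section*{Introduction}

The subject of this article is the annihilator of the Koszul homology of a system of parameters $\x=x_1,\dots,x_d$ of a noetherian local ring $(R,\m)$. Each $\h_i(\x;R)$ is a module over the artinian ring $R/(\x)$, so the first candidates for annihilators outside $(\x)$ are the elements of $(\x):\m$, which represent the socle of that ring. Over a complete intersection the homology vanishes in positive degrees. We consider the next class of rings, the \emph{almost complete intersections}. These are the quotients of regular local rings by ideals whose minimal number of generators exceeds their height by one.

For such rings the first Koszul homology already carries a good deal of information. Dutta~\cite[Proposition~1.3]{Dutta} proved that Hochster's monomial conjecture~\cite{Hochster} holds for all local rings if and only if $\h_1(\x;R)$ has smaller length than $R/(\x)$ for every almost complete intersection $R$ and every $\x$. Tavanfar~\cite[Proposition~2.11]{Tavanfar} recast this condition as the case $i=1$ of the equality
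\begin{equation}
\label{e:question}\tag{$*$}
\big((\x):\m\big)\cdot\h_i(\x;R)=0\,.
\end{equation}
That case is therefore true, by Andr\'e's theorem~\cite{Andre}. In \cite[Question~1.1]{Tavanfar}, Tavanfar asked whether \eqref{e:question} holds over almost complete intersections for all $i\ges1$. He proved that it does when $\m^2\subseteq(\x)$, assuming that $x_1=p$ if $R$ has mixed characteristic $p$. Using work of Hassanzadeh and Na\'eliton~\cite{HN}, he also gave an equivalent form of the question~\cite[Question~1.2]{Tavanfar}, which asks whether certain residual approximation complexes resolve the residue field. Our main result answers both forms in the negative, and shows that \eqref{e:question} can fail in all the remaining degrees at once.

\begin{introthm}
\label{intro:main}
Let $(A,\n)$ be a regular local ring of dimension $d\ges2$, and let $\x$ be a system of parameters of $A$ contained in $\n^3$. There is a module-finite $A$-algebra $(R,\m)$, which is an almost complete intersection defined by four equations, such that $\x$ is a system of parameters of $R$ and
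\[
\big((\x)R:\m\big)\cdot\h_i(\x;R)\neq0\qquad\text{for all}\quad 2\les i\les d\,.
\]
\end{introthm}

The equations are written down in Theorem~\ref{t:main}. When $k$ is a field, $A=k[[a,b]]$ and $\x=a^3,b^3$, they define the ring
\[
k[[a,b,y_1,y_2,y_3]]\big/\big(y_1^2,\ y_2^2,\ y_3^5+b^4y_1+a^4y_2,\ b^2y_1+a^2y_2-aby_3\big)\,,
\]
which is checked by hand in Remark~\ref{r:explicit}. Theorem~\ref{t:two} gives counterexamples of multiplicity two, the least possible value. In the opposite direction, Proposition~\ref{p:gorenstein} establishes \eqref{e:question} for all $i\ges1$ when $R/(\x)$ is Gorenstein. The same methods decide another case left open in \cite{Tavanfar}: the inequality $\dim R-\depth R\les e(R)$ can fail for almost complete intersections of multiplicity $e(R)=3$; see Proposition~\ref{p:three}.

To contradict \eqref{e:question} it suffices to arrange two things. The socle of $A/(\x)$ should map into the socle of $R/(\x)R$, and $\h_i(\x;R)$ should contain a copy of $A/(\x)$. The first is achieved by a single linear equation. The second can be read off from $\Hom_A(R,A)$, a module that is insensitive to changes of $R$ in codimension two. These facts are proved in Section~\ref{sec:koszul} and applied in Section~\ref{sec:aci}. They concern the finite free $A$-algebras that we call \emph{triangular}; see \ref{c:triangular}.

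\begin{introthm}
\label{intro:criterion}
Let $A$ and $\x$ be as in Theorem~\ref{intro:main}, and let $a,b\in\n$ be linearly independent modulo $\n^2$. Let $C=A[y_1,y_2,y_3]/(f_1,f_2,f_3)$ be a triangular $A$-algebra, and let $(R,\m)$ be the local ring $C/(b^2y_1+a^2y_2-aby_3)$.
\begin{enumerate}
\item The image of $(\x):_A\n$ in $R$ is contained in $(\x)R:\m$.
\item If $L$ is a direct summand of the $A$-module $\Hom_A(R,A)$ and every map in $L$ takes its values in $(\x)$, then $\Tor^A_{i-2}(L,A/(\x))$ is isomorphic to a direct summand of the $A$-module $\h_i(\x;R)$ for each $i\ges2$.
\end{enumerate}
\end{introthm}

\section{Background}
\label{sec:background}

All rings are commutative and noetherian. We fix a regular local ring $(A,\n,k)$ of dimension $d\ges2$, with field of fractions $K$. Nothing is assumed about the characteristic of $A$ or of $k$. For an $A$-module $M$ we put $M^*=\Hom_A(M,A)$. Standard facts on Koszul complexes and multiplicities can be found in \cite{BH}.

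\begin{chunk}
\label{c:koszul}
Let $\x=x_1,\dots,x_d$ be a system of parameters of $A$, and put $\ov A=A/(\x)$. This is an artinian Gorenstein ring, so it is self-injective and its socle is one-dimensional. The Koszul complex on $\x$ is a free resolution of $\ov A$, and hence
\[
\h_i(\x;M)\cong\Tor_i^A(M,\ov A)
\]
for every $A$-module $M$. Consider the module
\[
N=A^d/A\cdot(x_1,\dots,x_d)\,.
\]
Its dual $N^*$ is the module of relations on $\x$. Since this module is generated by the Koszul relations, every linear map $N\to A$ takes its values in $(\x)$. Moreover, the part of the Koszul complex in degrees at least two is a free resolution of $N^*$, and its differentials have entries in $(\x)$. Thus
\begin{equation}
\label{e:torN}
\Tor^A_{i-2}(N^*,\ov A)\cong\ov A^{\binom di}\qquad\text{for}\quad i\ges2\,.
\end{equation}
\end{chunk}

\begin{chunk}
\label{c:triangular}
We call an $A$-algebra \emph{triangular} if it is presented as
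\[
C=A[y_1,y_2,y_3]/(f_1,f_2,f_3)\,,
\]
where each $f_j$ belongs to $A[y_1,\dots,y_j]$, is monic of positive degree in $y_j$, and is congruent modulo $\n$ to a power of $y_j$.

If $B$ is a ring and $f\in B[y]$ is monic of degree $m\ges1$, then $B'=B[y]/(f)$ is free over $B$ on $1,y,\dots,y^{m-1}$. The map taking the coefficient of $y^{m-1}$ is a basis of the $B'$-module $\Hom_B(B',B)$. Applying this three times, one sees that a triangular algebra $C$ is a finite free $A$-module and that
\begin{equation}
\label{e:selfdual}
C^*\cong C\qquad\text{as $C$-modules.}
\end{equation}
The $y_j$ are nilpotent in $C/\n C$. Hence $C$ is local, with maximal ideal $\n C+(y_1,y_2,y_3)$ and residue field $k$. In particular $C=Q/(f_1,f_2,f_3)$, where $Q$ is the localization of $A[y_1,y_2,y_3]$ at $(\n,y_1,y_2,y_3)$. The ring $Q$ is regular of dimension $d+3$.
\end{chunk}

\begin{chunk}
\label{c:aci}
Let $C$ be triangular, let $g\in C$, and assume that $R=C/(g)$ has positive rank as an $A$-module. Then $R$ is a local ring of dimension $d$, and every system of parameters of $A$ is one of $R$. The kernel of $Q\to R$ has height three and is generated by four elements. If three elements sufficed, then $R$ would be Cohen--Macaulay. Consequently, \emph{if $R$ is not Cohen--Macaulay, then it is an almost complete intersection defined by four equations.}

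Suppose in addition that each $f_j$ is a product of factors $y_j-r$ with $r\in\n$. The $y_j$ are then integral over the ideal $\n R$, so $\n R$ is a reduction of the maximal ideal of $R$. Since $A$ is regular and has the same residue field as $R$, the Hilbert--Samuel multiplicity of $R$ is
\begin{equation}
\label{e:mult}
e(R)=e(\n R;R)=\rank_AR\,;
\end{equation}
see \cite[Sections~4.6 and~4.7]{BH}.
\end{chunk}

\begin{lemma}
\label{l:dual}
Let $\rho\colon M\to M'$ be a homomorphism of finitely generated $A$-modules. If $\Ker\rho$ is a torsion module and $\rho_{\mathfrak p}$ is surjective for every prime $\mathfrak p$ of height at most one, then $\rho^*\colon M'^*\to M^*$ is bijective.
\end{lemma}

\begin{proof}
Every linear map $M\to A$ vanishes on $\Ker\rho$, so $M^*=\rho(M)^*$. The annihilator of $\Coker\rho$ has grade at least two, so $\Ext^j_A(\Coker\rho,A)=0$ for $j=0,1$. It follows that the restriction map $M'^*\to\rho(M)^*$ is bijective.
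\end{proof}

\section{Koszul homology over a regular base}
\label{sec:koszul}

In this section we prove Theorem~\ref{intro:criterion}. The link between Koszul homology and the module $R^*$ is known, and we begin by recalling it.

\begin{chunk}
\label{c:recall}
Let $R$ be an almost complete intersection with canonical module $\omega_R$, and let $\x$ be a system of parameters. By \cite[Lemma~2.5]{Tavanfar} there is an exact sequence
\[
0\to\h_2(\x;R)\to\omega_R/(\x)\omega_R\to\omega_{R/(\x)}\to\h_1(\x;R)\to0\,,
\]
and $\h_i(\x;R)\cong\h_{i-2}(\x;\omega_R)$ for $i\ges3$. For the rings in \ref{c:aci} the canonical module is $R^*$. We need an explicit description of the map out of $\omega_R/(\x)\omega_R$, so the required version is proved in Lemma~\ref{l:homology}.
\end{chunk}

\begin{notation}
\label{notation}
Choose elements $a,b\in\n$ that are linearly independent modulo $\n^2$, and a system of parameters $\x$ of $A$ contained in $\n^3$. Let $z\in A$ represent a generator of the socle of $\ov A=A/(\x)$, so that $(\x):_A\n=(\x,z)$. Set
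\[
(t_1,t_2,t_3)=(b^2,\,a^2,\,-ab)\qquad\text{and}\qquad \ell=t_1y_1+t_2y_2+t_3y_3\,.
\]
For any elements $u,v$ of an $A$-algebra, one has
\begin{equation}
\label{e:kernel}
\ell(au,\ bv,\ bu+av)=0\,.
\end{equation}
\end{notation}

\begin{theorem}
\label{t:criterion}
With Notation~\ref{notation}, let $C$ be a triangular $A$-algebra, and let $\m$ be the maximal ideal of $R=C/(\ell)$.
\begin{enumerate}
\item One has $\m z\subseteq(\x)R$.
\item If $L$ is a direct summand of the $A$-module $R^*$ and $\lambda(R)\subseteq(\x)$ for all $\lambda\in L$, then $\Tor^A_{i-2}(L,\ov A)$ is isomorphic to a direct summand of the $A$-module $\h_i(\x;R)$ for each $i\ges2$.
\end{enumerate}
\end{theorem}

Part (2) rests on the next lemma. Although $R$ need not be free over $A$, it is the zeroth homology of a two-term Koszul complex of free $A$-modules, and the first homology of that complex is $R^*$.

\begin{lemma}
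\label{l:homology}
Let $C$ be a triangular $A$-algebra, let $g\in C$, and put $R=C/(g)$. Write $\iota\colon R^*\to C^*$ for the dual of the projection $C\to R$. For every system of parameters $\x$ of $A$, with $\ov A=A/(\x)$, there are isomorphisms of $A$-modules
\[
\h_i(\x;R)\cong
\begin{cases}
\Ker(\iota\otimes_A\ov A)&\text{if }i=2\,,\\
\Tor^A_{i-2}(R^*,\ov A)&\text{if }i\ges3\,.
\end{cases}
\]
\end{lemma}

\begin{proof}
The map $\iota$ identifies $R^*$ with $\{\lambda\in C^*\mid g\lambda=0\}$. Compose the isomorphism \eqref{e:selfdual} with multiplication by $g$. The resulting map $C^*\to C$ has kernel $\iota(R^*)$ and image $gC$, so there are exact sequences
\[
0\to R^*\xrightarrow{\ \iota\ }C^*\to gC\to0\qquad\text{and}\qquad 0\to gC\to C\to R\to0\,.
\]
Both $C$ and $C^*$ are free over $A$. The second sequence gives
\[
\h_i(\x;R)\cong\Tor_i^A(R,\ov A)\cong\Tor^A_{i-1}(gC,\ov A)\qquad\text{for}\quad i\ges2\,,
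\]
and the first identifies the module on the right with the one in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
(1) Let $\mathfrak t$ be the ideal of $\ov A$ generated by $t_1,t_2,t_3$. These three elements are linearly independent in $\n^2/\n^3$, because $A$ is regular. As $(\x)\subseteq\n^3$, they form a basis of $\mathfrak t/\n\mathfrak t$. The element $z$ is killed by $\n$ in $\ov A$, so for each $j$ there is an $\ov A$-linear map $\mathfrak t\to\ov A$ sending $t_j$ to $z$ and the other two generators to zero. Since $\ov A$ is self-injective, this map is multiplication by some $z_j\in A$. Computing in $R/(\x)R$, we obtain
\[
zy_j=z_j(t_1y_1+t_2y_2+t_3y_3)=0\qquad\text{for}\quad j=1,2,3\,.
\]
We also have $\n z\subseteq(\x)$, and $\m=\n R+(y_1,y_2,y_3)$. Hence $\m z\subseteq(\x)R$.

(2) For $i\ges3$ this follows at once from Lemma~\ref{l:homology}. For $i=2$, take $\lambda\in L$. The map $\iota(\lambda)\colon C\to A$ has its values in $(\x)$, and $C$ is a finite free $A$-module, so $\iota(\lambda)\in(\x)C^*$. Therefore
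\[
L\otimes_A\ov A\ \subseteq\ \Ker(\iota\otimes_A\ov A)\ \subseteq\ R^*\otimes_A\ov A\,.
\]
The module on the left is a direct summand of the one on the right, and hence of the one in the middle. The latter is $\h_2(\x;R)$ by Lemma~\ref{l:homology}.
\end{proof}

\section{Almost complete intersections}
\label{sec:aci}

We now construct rings to which Theorem~\ref{t:criterion} applies. Notation~\ref{notation} is in force up to and including the proof of Theorem~\ref{t:two}.

\begin{chunk}
\label{c:S}
{\bf An auxiliary ring.} Let $u,v$ be indeterminates, and set
\[
S=A[u,v]/(u^d,\,v^d,\,h)\qquad\text{where}\qquad h=\sum_{j=1}^dx_ju^{j-1}v^{d-j}\,.
\]
With the $x_j$ taken to be variables, this is one of the ideals introduced by McCullough~\cite[Definition~3.1]{McCullough} to obtain large projective dimension from few generators. The ring $S$ is a finitely generated $A$-module, graded by the degree in $u$ and $v$. Its component of degree $d-1$ is spanned by $d$ monomials subject to the single relation $h$. Thus the module $N$ of \ref{c:koszul} is isomorphic to a direct summand of the $A$-module $S$.

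The ring in the next theorem is obtained by rewriting the equations of $S$ in terms of $au$, $bv$ and $bu+av$. By \eqref{e:kernel} these elements satisfy the equation $\ell=0$, and they generate $S$ away from the locus $a=b=0$.
\end{chunk}

\begin{theorem}
\label{t:main}
Let $R=A[y_1,y_2,y_3]/(f_1,f_2,f_3,\ell)$, where
\[
f_1=y_1^d\,,\qquad f_2=y_2^d\,,\qquad f_3=y_3^{2d+1}+\sum_{j=1}^dx_j(by_1)^{j-1}(ay_2)^{d-j}\,.
\]
Then $(R,\m)$ is an almost complete intersection of dimension $d$, the sequence $\x$ is a system of parameters of $R$, and $z\in(\x)R:\m$. For $2\les i\les d$, the $A$-module $\h_i(\x;R)$ has a direct summand isomorphic to $\ov A^{\binom di}$. In particular,
\[
z\cdot\h_i(\x;R)\neq0\qquad\text{for}\quad2\les i\les d\,.
\]
\end{theorem}

\begin{proof}
The algebra $C=A[y_1,y_2,y_3]/(f_1,f_2,f_3)$ is triangular and $R=C/(\ell)$. Hence $R$ is local, and $z\in(\x)R:\m$ by Theorem~\ref{t:criterion}(1).

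By \eqref{e:kernel} there is a homomorphism of $A$-algebras
\[
\sigma\colon A[y_1,y_2,y_3]/(\ell)\to A[u,v]\,,\qquad y_1\mapsto au\,,\quad y_2\mapsto bv\,,\quad y_3\mapsto bu+av\,.
\]
It satisfies
\begin{equation}
\label{e:images}
\sigma(f_1)=a^du^d\,,\qquad\sigma(f_2)=b^dv^d\,,\qquad\sigma(f_3)=(bu+av)^{2d+1}+(ab)^{d-1}h\,.
\end{equation}
Every monomial of degree $2d+1$ in $u$ and $v$ lies in $(u^d,v^d)$. So $\sigma$ induces a homomorphism $\rho\colon R\to S$. We verify that $\rho$ satisfies the hypotheses of Lemma~\ref{l:dual}.

First invert $ab$. The equation $\ell=0$ can then be solved for $y_3$, and $\sigma$ becomes an isomorphism. By \eqref{e:images} it carries $(f_1,f_2,f_3)$ onto $(u^d,v^d,h)$. Thus $\rho$ becomes an isomorphism, and $\Ker\rho$ is a torsion $A$-module.

Next invert $a$ alone. The image of $\rho$ then contains $u=a^{-1}\rho(y_1)$, and hence also $v=a^{-1}(\rho(y_3)-bu)$, so $\rho$ becomes surjective. In the same way $\rho$ becomes surjective when $b$ is inverted. No prime of height at most one contains both $a$ and $b$.

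Lemma~\ref{l:dual} now shows that $\rho^*\colon S^*\to R^*$ is bijective. Let $\pi\colon S\to N$ be the split surjection given by \ref{c:S}, and put
\[
L=\{\lambda\pi\rho\mid\lambda\in N^*\}\subseteq R^*\,.
\]
This is a direct summand of $R^*$ isomorphic to $N^*$. Each of its elements takes values in $(\x)$, by \ref{c:koszul}. Theorem~\ref{t:criterion}(2) and \eqref{e:torN} give the asserted direct summands of $\h_i(\x;R)$. They are not annihilated by $z$, because $z\notin(\x)$.

Finally, $R^*\neq0$, so $R$ has positive rank over $A$. By \ref{c:aci} it has dimension $d$ and $\x$ is a system of parameters of $R$. As $\h_d(\x;R)\neq0$, the ring $R$ is not Cohen--Macaulay, and \ref{c:aci} shows that it is an almost complete intersection.
\end{proof}

\begin{remark}
\label{r:explicit}
The smallest case can be verified directly. Take $A=k[[a,b]]$ and $\x=a^3,b^3$, so that $z=a^2b^2$ and
\[
C=A[y_1,y_2,y_3]/(y_1^2,\ y_2^2,\ y_3^5+b^4y_1+a^4y_2)\,.
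\]
Modulo $(\x)$ one has $zy_1=a^2\ell$, $zy_2=b^2\ell$ and $zy_3=-ab\ell$. Hence $z\in(\x)R:\m$.

We compute the annihilator in $A$ of the element $y_1y_2$ of $R$. The ring $C$ is graded by $\mathbb Z/4$, with $A$ in degree $0$ and each $y_j$ in degree $1$. Its component of degree $1$ consists of the elements
\[
c=p_1y_1+p_2y_2+p_3y_3+\alpha\,y_2y_3^4+\beta\,y_1y_3^4+\gamma\,y_1y_2y_3^3
\]
with coefficients in $A$. Comparing the coefficients of $y_3^2$, $y_1y_3$, $y_2y_3$ and $y_1y_2y_3^4$ shows that $\ell c\in Ay_1y_2$ if and only if $p_1=p_2=p_3=0$ and $b^2\alpha+a^2\beta=ab\gamma$. In that case
\[
\ell c=ab(b^4\alpha+a^4\beta)\,y_1y_2\,.
\]
A suitable $\gamma$ exists exactly when $\alpha\in(a)$ and $\beta\in(b)$. Thus the annihilator is $(a^5b^2,a^2b^5)$. It follows that $a^2b^2y_1y_2$ belongs to $\h_2(\x;R)=\ann_R(\x)$, and that its product with $z$, which is $a^4b^4y_1y_2$, is not zero.
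\end{remark}

\begin{remark}
\label{r:linear}
There are standard graded counterexamples in which the parameters are linear forms. Take $A$ to be the localization of $k[a_1,\dots,a_d]$ at the origin, with $a=a_1$, $b=a_2$ and $x_j=a_j^3$. The four equations in Theorem~\ref{t:main} are then homogeneous. Put
\[
\widetilde R=R[w_1,\dots,w_d]/(w_1^3-x_1,\dots,w_d^3-x_d)\,.
\]
This is a finite free local $R$-algebra with $\widetilde R/(\bm w)=R/(\x)$, where $\bm w=w_1,\dots,w_d$. The sequences $\bm w$ and $w_1^3-x_1,\dots,w_d^3-x_d$ are both regular on $R[\bm w]$. Computing the Koszul homology of their concatenation in two ways gives $\h_i(\bm w;\widetilde R)\cong\h_i(\x;R)$. The defining ideal of $\widetilde R$ has height $d+3$ and $d+4$ homogeneous generators. So $\widetilde R$ is an almost complete intersection, and \eqref{e:question} fails for $\bm w$ whenever $2\les i\les d$.
\end{remark}

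Our second family has multiplicity two. Its components of maximal dimension are two copies of $\operatorname{Spec}A$ that meet in codimension two.

\begin{theorem}
\label{t:two}
Put $(\tau_1,\tau_2,\tau_3)=(ax_1,\ bx_2,\ bx_1+ax_2)$ and
\[
R=A[y_1,y_2,y_3]\big/\big(y_1(y_1-\tau_1),\ y_2(y_2-\tau_2),\ y_3(y_3-\tau_3),\ \ell\big)\,.
\]
Then $(R,\m)$ is an almost complete intersection of dimension $d$ and multiplicity two, $\x$ is a system of parameters of $R$, and
\[
z\in(\x)R:\m\qquad\text{while}\qquad z\cdot\h_2(\x;R)\neq0\,.
\]
\end{theorem}

\begin{proof}
The first three equations define a triangular algebra $C$, so $z\in(\x)R:\m$ by Theorem~\ref{t:criterion}(1).

Each $\tau_j$ is nonzero. This is clear for $j=1,2$. If $\tau_3=0$, then $a\in(x_1)\subseteq\n^3$, because $x_1,x_2$ is a regular sequence, and this contradicts the choice of $a$. Thus $C\otimes_AK$ is a product of eight copies of $K$, indexed by the subsets $J$ of $\{1,2,3\}$. In the factor indexed by $J$ one has $y_j=\tau_j$ for $j\in J$ and $y_j=0$ otherwise, so $\ell$ takes the value $\sum_{j\in J}t_j\tau_j$. The three elements $t_j\tau_j$ are nonzero, and their sum is zero by \eqref{e:kernel}. Hence this value is zero precisely when $J=\varnothing$ or $J=\{1,2,3\}$.

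Let $\varepsilon_0,\varepsilon_1\colon R\to A$ be the corresponding $A$-algebra maps, given by $\varepsilon_0(y_j)=0$ and $\varepsilon_1(y_j)=\tau_j$. We have shown that
\[
\rho=(\varepsilon_0,\varepsilon_1)\colon R\to A\times A
\]
becomes an isomorphism over $K$. In particular $R$ has rank two, and $e(R)=2$ by \eqref{e:mult}. The map $\varepsilon_1-\varepsilon_0$ has image $(\tau_1,\tau_2,\tau_3)$, and therefore $\Coker\rho\cong A/(\tau_1,\tau_2,\tau_3)$. A prime ideal that contains all the $\tau_j$ and misses $a$ or $b$ must contain $x_1$ and $x_2$. So every prime in the support of $\Coker\rho$ contains $(a,b)$ or $(x_1,x_2)$, and has height at least two.

By Lemma~\ref{l:dual}, the $A$-module $R^*$ is free on $\varepsilon_0$ and $\varepsilon_1$. Hence $L=A(\varepsilon_1-\varepsilon_0)$ is a free direct summand of $R^*$, and its elements take values in $(\tau_1,\tau_2,\tau_3)\subseteq(\x)$. By Theorem~\ref{t:criterion}(2), the module $\h_2(\x;R)$ has a direct summand isomorphic to $\ov A$, which $z$ does not annihilate. The remaining assertions follow from \ref{c:aci}.
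\end{proof}

\begin{remark}
\label{r:sharp}
Since \eqref{e:question} holds for $i=1$, an almost complete intersection that violates it must satisfy $\dim R-\depth R\ges2$. This excludes dimension at most one. It also excludes multiplicity one, by \cite[Lemma~2.8(i)]{Tavanfar}. Thus Theorem~\ref{t:two} with $d=2$ attains the least possible dimension and the least possible multiplicity simultaneously. Two defining equations are excluded as well, because such a ring has codimension one and projective dimension two over the regular ring. We do not know whether \eqref{e:question} can fail for a ring with three defining equations.
\end{remark}

In each of the examples above, the socle of $R/(\x)$ must have dimension at least two. This follows from a positive result.

\begin{proposition}
\label{p:gorenstein}
Let $(R,\m)$ be an almost complete intersection and let $\x$ be a system of parameters of $R$. If $R/(\x)$ is Gorenstein, then \eqref{e:question} holds for all $i\ges1$.
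\end{proposition}

\begin{proof}
Write $R=P/(g_0,\dots,g_n)$, where $P$ is a regular local ring and the ideal has height $n$, and lift $\x$ to $P$. The ideal $(g_0,\dots,g_n,\x)$ has height $\dim P$, and it is given by $\dim P+1$ generators. Kunz~\cite{Kunz} proved that almost complete intersections are never Gorenstein, so one of these generators is redundant. It cannot be one of the $x_j$, since $\x$ is a system of parameters of $R$. We may thus assume that $g_0\in(g_1,\dots,g_n,\x)$.

Now $g_1,\dots,g_n,\x$ is a regular sequence in $P$. Put $B=P/(g_1,\dots,g_n)$. Then $\x$ is $B$-regular, $R=B/g_0B$, and $g_0\in(\x)B$. The exact sequence $0\to g_0B\to B\to R\to0$ therefore yields isomorphisms
\[
\h_i(\x;R)\cong\h_{i-1}(\x;B/\ann_Bg_0)\qquad\text{for}\quad i\ges1\,.
\]
All these modules are annihilated by $(\x)B+\ann_Bg_0$, and for $i=1$ this ideal is the whole annihilator. Hence every element that annihilates $\h_1(\x;R)$ annihilates $\h_i(\x;R)$ for all $i\ges1$. The assertion follows from the case $i=1$ of \eqref{e:question}, which holds by \cite[Proposition~2.11]{Tavanfar} and \cite{Andre}.
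\end{proof}

Tavanfar's positive result depends on the inequality $\dim R-\depth R\les e(R)$, which he proved for almost complete intersections that contain a field and have $e(R)\les2$~\cite[Lemma~2.8]{Tavanfar}. By \cite[Proposition~2.10]{Tavanfar}, an example credited there to Hassanzadeh, the inequality fails for some ring with $3\les e(R)\les600$. The discussion preceding that proposition leaves open whether it can fail when $e(R)=3$. Lemma~\ref{l:homology} shows that in multiplicity three there is no bound at all.

\begin{proposition}
\label{p:three}
If $d\ges3$, then there is a module-finite $A$-algebra $R$ that is an almost complete intersection of dimension $d$, depth zero and multiplicity three.
\end{proposition}

\begin{proof}
Put $m=d-2$, and let $u,v,w_1,\dots,w_m$ be a regular system of parameters of $A$. We use McCullough's ideal again, this time inside $A$:
\[
J=\Big(u^m,\ v^m,\ \sum_{j=1}^mw_ju^{j-1}v^{m-j}\Big)\,.
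\]
The element $(uv)^{m-1}$ does not lie in $(u^m,v^m,w_1,\dots,w_m)$, so it does not lie in $J$. Multiplying the third generator by $u^{m-j}v^{j-1}$ shows that $w_j(uv)^{m-1}\in J$ for each $j$. Hence $A/J$ has nonzero socle, and its projective dimension is $d$. Let $M$ be the cokernel of the map $A\to A^3$ given by the three generators of $J$. It has rank two. Its dual $M^*$ is a second syzygy of $A/J$, so
\begin{equation}
\label{e:top}
\Tor^A_{d-2}(M^*,k)\cong\Tor^A_d(A/J,k)\neq0\,.
\end{equation}

Embed the quotient of $M$ by its torsion submodule into $A^2$, and call the image $M'$. Choose a nonzero $c\in\n$ with $cA^2\subseteq M'$. In the product ring $A^3$, consider
\[
T=A\cdot(1,1,1)\oplus\big(\{0\}\times cM'\big)\,.
\]
This is a subalgebra, since $(cM')(cM')\subseteq c^2A^2\subseteq cM'$. It has rank three, and $T^*\cong A\oplus M^*$. Let $(p_j,q_j)$, for $j=1,2,3$, generate $cM'$; all their entries lie in $\n$. Let $f_j$ be the product of the factors $y_j-r$, where $r$ runs over the distinct elements of the set $\{0,p_j,q_j\}$. The algebra $C=A[y_1,y_2,y_3]/(f_1,f_2,f_3)$ is triangular, and $y_j\mapsto(0,p_j,q_j)$ defines a surjection $C\to T$.

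The ring $C\otimes_AK$ is a product of copies of $K$. Hence the kernel of $C\otimes_AK\to T\otimes_AK$ is principal, and after clearing denominators it is generated by some $g\in C$. As $T$ is torsion-free, we obtain a surjection from $R=C/(g)$ onto $T$ whose kernel is a torsion module. Thus $e(R)=3$ by \eqref{e:mult}, and $R^*\cong A\oplus M^*$ by Lemma~\ref{l:dual}. Apply Lemma~\ref{l:homology} to the regular system of parameters of $A$. By \eqref{e:top}, the $d$th Koszul homology of $R$ with respect to this sequence is nonzero. Therefore $\depth R=0$, and by \ref{c:aci} the ring $R$ is an almost complete intersection of dimension $d$.
\end{proof}

\end{document}
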